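# Diffusion approximation for many-server queues with patient customers: From critical load to overload

Claude

*Autonomous unpublished manuscript*

## Abstract

Call centers operate both near capacity and above it, and their service times are seldom exponential. We show that when customers are patient, a single one-dimensional diffusion model describes the G/GI/$n$+GI queue in both situations. As the number of servers and the time scale of abandonment grow, at arbitrary relative rates, the scaled virtual waiting time converges to a diffusion with monotone drift, reflected at zero under critical load. Service times need only have finite variance. The Ornstein–Uhlenbeck limit of He (2015) is a special case. The theorem also covers hazard rate scaling and the nondegenerate slowdown regime, in both cases with general service times. For Poisson arrivals and spread-out service times with a finite third moment, we prove that the steady-state distributions converge as well.

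The main step concerns idle servers. A renewal inequality and a stopped random walk show that their cumulative effect is asymptotically that of the one-dimensional reflection map. We also prove a functional central limit theorem (FCLT) for superpositions of stationary renewal processes that assumes finite variance only.

## 1. Introduction

The many-server queue with abandonment is the standard model of a call center. Measured service times are far from exponential (Brown et al. 2005), and this makes the model hard to analyze. When the number of servers grows and the patience time distribution is fixed, the limit processes retain the whole service time distribution. See Reed (2009) and Mandelbaum and Momčilović (2012) for critical load, and Dai et al. (2010) and Aras et al. (2018) for overload.

He (2015) found that the picture simplifies when customers are patient. He fixed a traffic intensity $\rho>1$, let the mean patience time grow with the number of servers, and proved that the scaled virtual waiting time converges to an Ornstein–Uhlenbeck (OU) process. That theorem has four limitations.

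- Its proof needs all servers to stay busy, so the load cannot approach capacity.
- The patience time distribution enters only through its density at one point. The extension to hazard rate scaling is left as future work.
- Service times must have a finite third moment and satisfy a regularity condition at zero.
- The performance formulas concern the steady state, but convergence is proved only on finite time intervals.

We remove the first three limitations. We remove the fourth for Poisson arrivals and spread-out service times with a finite third moment.

To our knowledge, the earlier one-dimensional limits in these directions require exponential service times or a fixed number of servers. With exponential service times, Whitt (2003), Atar (2012), and Huang et al. (2016) obtained reflected diffusions in the nondegenerate slowdown regime. Huang et al. (2017) treated overloaded queues under a general scaling of patience times, and Gurvich et al. (2014) gave steady-state approximations for the Erlang-A model that hold across regimes. For a single server, see Reed and Ward (2008) and Lee et al. (2021). For many servers with general service times and no abandonment, Gamarnik and Goldberg (2013), Li and Goldberg (2025), and Hong (2025) proved steady-state bounds. Aghajani and Ramanan (2020) proved steady-state convergence in the Halfin–Whitt regime, where the limit comes from an infinite-dimensional process.

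Comparison with a system whose servers never idle is a classical device (Iglehart and Whitt 1970, Gamarnik and Goldberg 2013), and He's proof rests on it too. It gives an upper bound on delay. The difficulty at critical load is the matching lower bound. Once servers idle, their service completions are no longer independent renewal processes, and a delay suffered by some servers need not be shared by the others. We write the backlog relative to the always-busy system as a supersolution of a renewal equation, in the spirit of Reed (2009), and stop the associated random walk at a chosen past time. This shows that an accumulated delay persists. The argument needs no mixing, so deterministic and lattice service times are allowed.

The paper makes three contributions. The first is a diffusion limit that holds from critical load to overload (Theorem 1). The second is the convergence of steady-state distributions (Theorem 2). It implies Kingman's exponential law for the M/GI/$n$ queue whenever $\sqrt n(1-\rho)\to0$. The third is an FCLT for superposed renewal processes under finite variance alone (Theorem 3).

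Section 2 describes the diffusion model, and Section 3 states the theorems. Sections 4 and 5 prove Theorems 1 and 2, and Section 6 concludes. The FCLT and the technical lemmas are proved in the appendix.

We use the following notation. Processes converge in the Skorokhod $J_1$ topology, and a sequence is *C-tight* if it is tight and all its limit points are continuous. For processes, $o_P(1)$ is uniform on compact time intervals. We write $x^\pm=\max(\pm x,0)$, $\bar F=1-F$, and $\|\cdot\|_p$ for the $L^p$ norm. The letter $C$ denotes constants that do not depend on $n$.

## 2. Diffusion model and performance formulas

Consider a first-come, first-served GI/GI/$n$+GI queue with arrival rate $\lambda$, service rate $\mu$ per server, and traffic intensity $\rho=\lambda/(n\mu)$. Let $c_a^2$ and $c_s^2$ be the squared coefficients of variation of interarrival and service times, and let $\Theta$ be the patience time distribution. The virtual waiting time $W(t)$ is the delay that an infinitely patient customer would experience on arriving at time $t$.

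When $W(t)=u$, a fraction $\bar\Theta(u)$ of the arrivals stay for service, and each of them raises $W$ by about $1/(n\mu)$. We therefore model $W$ by a diffusion on $[0,\infty)$, reflected at zero, with drift $\rho\bar\Theta(u)-1$ and variance $\sigma^2/n$, where

$$\sigma^2=\frac{c_a^2+\rho c_s^2+\rho-1}{\rho\mu}.\tag{2.1}$$

If $\rho$ is slightly below one, we put $\rho=1$ in (2.1). The steady-state density of the model is

$$p(u)\propto\exp\Big(\frac{2n}{\sigma^2}\int_0^u(\rho\bar\Theta(x)-1)\,dx\Big),\qquad u\ge0.\tag{2.2}$$

The fraction of customers served within delay $d$ is then approximated by $\int_0^d\bar\Theta(u)p(u)\,du$, and the abandonment fraction by $\int_0^\infty\Theta(u)p(u)\,du$. When $\rho>1$, linearizing the drift at its zero recovers He's Gaussian approximation.

## 3. Limit theorems

Consider a sequence of G/GI/$n$+GI queues indexed by $n\to\infty$. Service times have a fixed distribution $F$ on $[0,\infty)$ with mean $1/\mu\in(0,\infty)$ and finite variance $c_s^2/\mu^2$. We write $v$ for a generic service time and $F_e(t)=\mu\int_0^t\bar F(u)\,du$ for the equilibrium distribution.

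Patience times are iid with distribution $\Theta_n$ on $(0,\infty]$. A customer is served if and only if his patience time exceeds his offered waiting time. Customers arrive one at a time, $E_n(t)$ counts the arrivals in $(0,t]$, and the arrival rate is $\lambda_n=n\mu\rho_n$.

As in He (2015), all servers are initially busy, with iid residual service times of distribution $F_e$. A random number $q_n$ of customers are initially waiting, and they do not abandon. The residual times, $q_n$, the arrival process, the service times, and the patience times are mutually independent.

Choose a time scale $\gamma_n$ and a centering level $w_n\ge0$, and put

$$N_n=\sqrt{n\gamma_n},\qquad \delta_n=\sqrt{\gamma_n/n},\qquad \tilde W_n(t)=\frac{W_n(\gamma_nt)-w_n}{\delta_n}.$$

Assume that

$$\gamma_n\to\infty,\qquad \rho_n\to\rho\in[1,\infty),\qquad w_n/\gamma_n\to\bar w\in[0,\infty).\tag{3.1}$$

We distinguish two cases:

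$$\text{(C)}\quad w_n=0,\ \ \mathbb S=[0,\infty);\qquad\qquad \text{(O)}\quad w_n/\delta_n\to\infty,\ \ \mathbb S=\mathbb R.\tag{3.2}$$

They correspond to critical load and overload. A bounded $w_n/\delta_n$ reduces to case (C) by recentering. We assume that, for some continuous function $\theta$,

$$\theta_n(x):=N_n\big(1-\rho_n\bar\Theta_n(w_n+\delta_nx)\big)\to\theta(x)\quad\text{for }x\in\mathbb S.\tag{3.3}$$

Conditions of this type appear in Huang et al. (2016, 2017). Each $\theta_n$ is nondecreasing, so $\theta$ is nondecreasing and the convergence is locally uniform. In case (C), condition (3.3) forces $\rho=1$. Finally, assume that

$$\tilde E_n(t):=\frac{E_n(\gamma_nt)-\lambda_n\gamma_nt}{N_n}\Rightarrow\hat E(t),\qquad \tilde W_n(0)\Rightarrow\hat W(0),\tag{3.4}$$

where the first convergence is that of processes and $\hat E$ is a driftless Brownian motion with variance $\rho\mu c_a^2$.

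**Theorem 1.** *Under (3.1)–(3.4), $\tilde W_n\Rightarrow\hat W$, where $\hat W$ is the unique continuous $\mathbb S$-valued solution of*

$$\hat W(t)=\hat W(0)+\hat M(t)-\int_0^t\theta(\hat W(u))\,du+\hat\Lambda(t).\tag{3.5}$$

*Here $\hat M$ is a driftless Brownian motion with variance (2.1), independent of $\hat W(0)$. In case (O), $\hat\Lambda=0$. In case (C), $\hat\Lambda$ is continuous and nondecreasing, starts at zero, and increases only when $\hat W=0$.*

*Remark.* The theorem includes the following regimes.

1. *Fixed overload.* Let $\rho_n=\rho>1$, $\Theta_n(u)=H(u/\gamma_n)$, $H(\bar w)=1-1/\rho$, and $w_n=\gamma_n\bar w$. If $H$ is differentiable at $\bar w$, then $\theta(x)=\rho H'(\bar w)x$. This is Theorem 1 of He (2015), without its third moment condition, its condition on $F$ near zero, or its global conditions on $H$.
2. *Hazard rate scaling.* In case (O), let $\rho_n\bar\Theta_n(w_n)=1$. Suppose that for $x$ in any bounded set and all large $n$, the hazard rate of $\Theta_n$ at $w_n+\delta_nx$ is $h(x)/\gamma_n$, with $h$ locally integrable. Then $\theta(x)=\int_0^xh(u)\,du$. This is the extension that He left open.
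3. *Critical load.* Let $w_n=0$, $N_n(1-\rho_n)\to\theta_0\in\mathbb R$, and $\Theta_n(u)=H(u/\gamma_n)$ with $H'(0)$ finite. Then $\theta(x)=\theta_0+H'(0)x$. The choice $\gamma_n=n$ is the nondegenerate slowdown regime.
4. *No abandonment.* Let $\rho_n<1$ and $\sqrt n(1-\rho_n)\to0$. With $w_n=0$ and $\gamma_n=n^{-1}(1-\rho_n)^{-2}$, we get $\theta\equiv1$, and the limit is a reflected Brownian motion.

Finite variance is needed for (2.1) to be finite. The condition $\gamma_n\to\infty$ cannot be dropped either. For constant $\gamma_n$, case (C) is the Halfin–Whitt regime, in which the limit depends on all of $F$.

The second theorem concerns the steady state. Recall that $F$ is *spread out* if some convolution power of $F$ has a nonzero absolutely continuous component.

**Theorem 2.** *Suppose that arrivals are Poisson, that $F$ is spread out with a finite third moment, and that (3.1)–(3.3) hold. Assume that $|\theta_n(x)|\le C(1+|x|)$ for all $n$ and all $x\ge-w_n/\delta_n$. Assume also that $\theta$ takes a positive value and, in case (O), a negative value. Then for large $n$ the queue has a unique steady state, and $(W_n(\infty)-w_n)/\delta_n$ converges in distribution to the law on $\mathbb S$ with density proportional to*

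$$\exp\Big(-\frac{2}{\sigma^2}\int_0^x\theta(u)\,du\Big),\qquad \sigma^2=\frac{1+c_s^2}{\mu}.\tag{3.6}$$

*Remark.* He's assumption that $H$ has a bounded, positive density gives the growth and sign conditions in regime 1. Theorem 2 thus proves his Gaussian formula for the steady-state virtual waiting time, for the arrival and service distributions it covers.

In regime 4, it shows that $n(1-\rho_n)W_n(\infty)$ is asymptotically exponential with mean $(1+c_s^2)/(2\mu)$. For fixed $n$, this is the theorem of Köllerström (1974). The range $\sqrt n(1-\rho_n)\to0$ is the largest possible, since in the Halfin–Whitt regime the limit has an atom at zero even for the M/M/$n$ queue (Halfin and Whitt 1981).

The third theorem extends Theorem 3 of He (2015) to every $F$ with finite variance.

**Theorem 3.** *Let $B_n$ be the superposition of $n$ independent stationary renewal processes with interrenewal distribution $F$. If $\gamma_n\to\infty$, then*

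$$\tilde B_n(t):=\frac{B_n(\gamma_nt)-n\mu\gamma_nt}{N_n}$$

*converges in distribution to a driftless Brownian motion $\hat B$ with variance $\mu c_s^2$.*

## 4. Diffusion limit of virtual waiting time

From now on we usually omit the index $n$. Note that $n\delta=N$, $\gamma=N\delta$, and $n\gamma=N^2$.

### 4.1 Saturated systems

Call a customer *admitted* if he is eventually served and is not in service initially. Let $\alpha_k$ be the arrival time of the $k$th admitted customer. We set $\alpha_k=0$ for $k\le q$, and $\alpha_k=\infty$ if there is no such customer. Put $A(t)=\#\{k:\alpha_k\le t\}$. Let $r_1,\dots,r_n$ be the initial residual times, and give the $k$th admitted customer the service time $v_k$, where $v_1,v_2,\dots$ are iid with distribution $F$.

Service start times obey the recursion of Kiefer and Wolfowitz (1955). Begin with the multiset $\{r_1,\dots,r_n\}$. At step $k$, remove its smallest element $d_k$, put $s_k=\max(\alpha_k,d_k)$, and insert $s_k+v_k$. The sequences $d_k$ and $s_k$ are nondecreasing, and

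$$W(t)=(d_{A(t)+1}-t)^+.$$

Let $\mathcal G_k$ be generated by the initial data, all arrival and patience times, and $v_1,\dots,v_k$. Then $\alpha_k$ and $s_k$ are $\mathcal G_{k-1}$-measurable, and $v_k$ is independent of $\mathcal G_{k-1}$. Lemmas 1–3 and Proposition 1 use no other property of the admission rule.

The *saturated system* runs the same recursion, with the same $r_j$ and $v_k$, but with every arrival time equal to zero. Denote its start times by $b_k$, and put $B(t)=\#\{k:b_k\le t\}$. Each server receives a fresh service time whenever it finishes one, so $B$ has the law of $B_n$ in Theorem 3. Define

$$Z(t)=b_{A(t)+1}-t,\qquad \Lambda(t)=\sup_{0\le u\le t}Z^-(u),\qquad \tilde Z(t)=\frac{Z(\gamma t)-w}{\delta}.$$

**Lemma 1.** *(a) Run the recursion with two arrival sequences $\alpha$ and $\alpha'$. If $y\ge0$ and $\alpha_l\le\alpha'_l+y$ for $l\le k$, then $s_l\le s'_l+y$ for $l\le k$, and $d_{k+1}\le d'_{k+1}+y$.*

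*(b) $Z\le W\le Z+\Lambda$.*

*Proof.* Sort both multisets. Initially, each entry of the first is at most the corresponding entry of the second plus $y$. Replacing the smallest entries and sorting again preserves this relation, which gives (a).

By (a), $d_k\ge b_k$, so $W\ge Z$. The arrival sequence $\alpha'_l=b_l$ reproduces the saturated system. Hence, for $k=A(t)$,

$$W(t)\le(Z(t)+y)^+,\qquad y=\max_{l\le k}(\alpha_l-b_l)^+.$$

If $u<\alpha_l$, then $A(u)+1\le l$, so $-Z(u)\ge u-b_l$. Letting $u\uparrow\alpha_l$ shows that $y\le\Lambda(t)$. Since $Z+\Lambda\ge0$, part (b) follows. ∎

The process $Z+\Lambda$ is the one-dimensional reflection of $Z$. We next show that this upper bound is asymptotically exact.

### 4.2 Asymptotic equivalence

**Proposition 1.** *If $\tilde Z_n$ is C-tight, then for every $T>0$,*

$$\delta^{-1}\sup_{t\le\gamma T}\big(Z(t)+\Lambda(t)-W(t)\big)\Rightarrow0.$$

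*In case (O), moreover, $\mathbb P[\Lambda(\gamma T)=0]\to1$.*

We need two lemmas. Let $S_i$ be a random walk with step distribution $F$ and $S_0=0$, independent of the queue. Write $\mathbb E_v$ for integration over a generic service time with everything else held fixed. Let $U(x)=\sum_{i\ge0}\mathbb P[S_i\le x]$, which vanishes for $x<0$. Then

$$U(x)-\mathbb E_vU(x-v)=1_{\{x\ge0\}}.\tag{4.1}$$

By Lorden (1970), the mean overshoot of the walk over any level $x\ge0$ is at most $\mu\mathbb Ev^2$. By Wald's identity, this mean equals $U(x)/\mu-x$. Therefore

$$U(x)=\mu x^++g(x),\qquad 0\le g\le g^*:=\mu^2\mathbb Ev^2.\tag{4.2}$$

Fix $\kappa\ge1$ and put $h=\kappa\delta$. Run the recursion with the arrival times $\alpha'_k=\min(\alpha_k,b_k+h)$. The resulting start times $s'_k$ are $\mathcal G_{k-1}$-measurable. By Lemma 1,

$$b_k\le s'_k\le\min(s_k,\,b_k+h).$$

For real $t$, define

$$K(t)=\#\{k:s'_k\le t\},\qquad J(t)=B(t)-K(t)\ge0,\qquad u_k(t)=U(t-b_k)-U(t-s'_k),$$

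$$\Xi(t)=\sum_k\big(u_k(t-v_k)-\mathbb E_vu_k(t-v)\big).$$

Only the indices with $b_k\le t$ contribute to the sum. For $0\le x\le t$, let $\pi_{t,x}$ be the law of the first point of the sequence $t-S_i$ that lies strictly below $x$. The overshoot bound gives

$$\pi_{t,x}\big((-\infty,x-z)\big)\le C/z\quad\text{for }z>0.\tag{4.3}$$

**Lemma 2.** *On every sample path, for $0\le x\le t$,*

$$J(t)\ge\int J\,d\pi_{t,x}+\Xi(t)-\int\Xi\,d\pi_{t,x}.$$

*Proof.* Put $j_k(t)=1_{\{b_k\le t<s'_k\}}$, so that $J=\sum_kj_k$. Each service start uses a distinct earlier or simultaneous completion. In the saturated system, every completion is used at once. Thus

$$K(t)\le\#\{j:r_j\le t\}+\#\{k:s'_k+v_k\le t\},$$

$$B(t)=\#\{j:r_j\le t\}+\#\{k:b_k+v_k\le t\}.$$

Subtracting gives $J(t)\ge\sum_kj_k(t-v_k)$. By (4.1), $u_k(t)-\mathbb E_vu_k(t-v)=j_k(t)$. Hence

$$\Xi(t)-\mathbb E_v\Xi(t-v)=\sum_kj_k(t-v_k)-\mathbb E_vJ(t-v)\le J(t)-\mathbb E_vJ(t-v).$$

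With the path of the queue fixed, $(J-\Xi)(t-S_i)$ is therefore a bounded supermartingale in $i$. Stop it when $t-S_i$ first falls below $x$. ∎

The next lemma, proved in the appendix, controls the noise in this inequality.

**Lemma 3.** *Fix $T,c,\varepsilon>0$. Let $\Omega$ be the event that every interval of length at most $h$ in $[0,\gamma T]$ contains at most $cN$ of the $b_k$. For all large $n$, every $t\le\gamma T$, and every probability measure $\pi$ on $(-\infty,t]$,*

$$\mathbb P\Big[\Big\{\Big|\Xi(t)-\int\Xi\,d\pi\Big|>\varepsilon N\Big\}\cap\Omega\Big]\le N^{-3}.$$

*Proof of Proposition 1.* In case (O), we have $Z(\gamma t)=\delta(w/\delta+\tilde Z(t))$. So $Z>0$ on $[0,\gamma T]$ with probability tending to one, and Lemma 1 gives both claims.

Consider case (C), and fix $\varepsilon\in(0,1)$. By C-tightness, there are $\kappa\ge1$ and $\eta>0$ such that the following holds with probability at least $1-\varepsilon$ for large $n$.

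(i) On $[0,\gamma T]$, $|Z|\le h=\kappa\delta$, and $Z$ oscillates by at most $\varepsilon\delta$ on every subinterval of length at most $2\eta\gamma$.

The next two statements hold with probability tending to one.

(ii) Every interval in $[0,\gamma(T+1)]$ of length $\ell\le2h$ contains $n\mu\ell$ of the $b_k$, up to an error of at most $\varepsilon\mu N$.

(iii) $|\Xi(t')-\int\Xi\,d\pi_{t',x'}|\le\varepsilon\mu N$ for all points $0\le x'\le t'\le\gamma(T+1)$ of the grid $\varepsilon\delta\mathbb Z$.

Statement (ii) follows from Theorem 3, since $h/\gamma\to0$. It implies the event $\Omega$ of Lemma 3, with horizon $T+1$ and $c=(\kappa+1)\mu$. Statement (iii) then follows from that lemma, since there are $O(N^2)$ pairs of grid points.

Assume (i)–(iii). We first show that

$$J(y)\ge n\mu Z^-(y)-\varepsilon\mu N\quad\text{for }0\le y\le\gamma T.\tag{4.4}$$

We may suppose that $z=Z^-(y)>0$. Then $b_{A(y)+1}=y-z$ and $z\le h$. Since $s'_k\ge\alpha'_k$,

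$$K(y)\le\max\big(A(y),B(y-h)\big)\le B(y-z).$$

Now (4.4) follows from (ii).

Take $0\le x\le t\le\gamma T$. Let $x'$ be the last grid point not exceeding $x$, and let $t'$ be the first grid point with $t'\ge t+W(t)$. Since $W\le2h$, we have $t'\le\gamma(T+1)$ for large $n$. By (i) and (4.4),

$$J(y)\ge n\mu Z^-(x)-2\varepsilon\mu N\quad\text{for }x'-\eta\gamma\le y\le x'.$$

This includes negative $y$. In that situation $x\le2\eta\gamma$, so $Z(0)\ge0$ gives $Z^-(x)\le\varepsilon\delta$.

By (4.3), $\pi_{t',x'}$ gives this range of $y$ a mass of at least $1-C/(\eta\gamma)$. Also, $J\ge0$ and $n\mu Z^-(x)\le\kappa\mu N$. Lemma 2 and (iii) therefore yield, for large $n$,

$$J(t')\ge n\mu Z^-(x)-4\varepsilon\mu N.\tag{4.5}$$

On the other hand, $s'_k\le s_k\le t+W(t)$ for $k\le A(t)$, so $K(t')\ge A(t)$. At most $A(t)$ of the $b_k$ lie strictly before $b_{A(t)+1}=t+Z(t)$. Hence $J(t')$ is at most the number of $b_k$ in $[t+Z(t),t']$. The length of this interval is at most $W(t)-Z(t)+\varepsilon\delta\le2h$. By (ii),

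$$J(t')\le n\mu\big(W(t)-Z(t)\big)+2\varepsilon\mu N.\tag{4.6}$$

Together, (4.5) and (4.6) give $W(t)-Z(t)\ge Z^-(x)-6\varepsilon\delta$. Take the supremum over $x\le t$ and use Lemma 1(b). ∎

*Proof of Theorem 1.* Equation (3.5) has at most one solution for each initial value and each continuous path of $\hat M$. Indeed, the difference $D$ of two solutions is continuous and of finite variation, and $d(D^2)\le0$ by the monotonicity of $\theta$ and the reflection condition.

*Step 1: Truncation.* For $\kappa\ge1$, let $[x]$ be the point of $\mathbb S\cap[-\kappa,\kappa]$ nearest to $x$. Put $\theta_n^\kappa(x)=\theta_n([x])$ and $\theta^\kappa(x)=\theta([x])$. These functions are uniformly bounded for large $n$, and $\theta_n^\kappa\to\theta^\kappa$ uniformly.

Let the $i$th arrival have arrival time $a_i$ and patience time $\zeta_i$. Modify the queue by admitting this customer if and only if

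$$\zeta_i>w+\delta\big[\tilde W\big((a_i/\gamma)-\big)\big].$$

The modified and original queues agree until $|\tilde W|$ exceeds $\kappa$. Steps 2–4 concern the modified queue.

*Step 2: Admissions.* Let $\chi_i$ indicate that the $i$th arrival is admitted. Condition on the initial data, all arrival and service times, and $\zeta_1,\dots,\zeta_{i-1}$. Then $\chi_i$ has mean

$$p_i=\rho_n^{-1}\Big(1-N^{-1}\theta_n^\kappa\big(\tilde W((a_i/\gamma)-)\big)\Big).$$

Put $\bar E(t)=E(\gamma t)/(\lambda\gamma)$, so that $\bar E(t)=t+o_P(1)$. Summing over arrivals gives

$$\frac{A(\gamma t)-q-n\mu\gamma t}{N}=\frac1N\sum_{i\le E(\gamma t)}(\chi_i-p_i)+\frac{\tilde E(t)}{\rho_n}-\mu\int_0^t\theta_n^\kappa(\tilde W(u-))\,d\bar E(u).\tag{4.7}$$

As in He (2015), compare the first term on the right with

$$\tilde G(t)=\frac1N\sum_{i\le E(\gamma t)}\big(1_{\{\zeta_i>w\}}-\bar\Theta(w)\big).$$

The differences of the summands are martingale differences. Their conditional variances are at most $|p_i-\bar\Theta(w)|\le C/N$, and there are $O_P(N^2)$ of them. By Doob's inequality, the two processes differ by $o_P(1)$.

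Since $\bar\Theta(w)\to1/\rho$, Donsker's theorem for triangular arrays and a random time change show that $(\tilde G,\tilde E,\tilde B)$ converges to a triple of independent Brownian motions. The first has variance $\mu(\rho-1)/\rho$.

*Step 3: The free process.* By Theorem 3, the largest jump of $\tilde B$ on a compact interval is $o_P(1)$. Inverting $B$ therefore gives, uniformly for $k\le CN^2$,

$$n\mu b_k=k-N\tilde B\big(k/(\mu N^2)\big)+o_P(N).\tag{4.8}$$

We have $W(0)=Z(0)=b_{q+1}$. Thus (3.4) implies $b_{q+1}/\gamma\Rightarrow\bar w$ and $q/N^2\Rightarrow\mu\bar w$. By (4.8),

$$\tilde q:=\frac{q-n\mu w}{N}=\mu\tilde W(0)+\tilde B(\bar w)+o_P(1).\tag{4.9}$$

By (4.7), $A(\gamma t)/N^2=\mu(\bar w+t)+o_P(1)$. Taking $k=A(\gamma t)+1$ in (4.8), we obtain

$$\tilde Z(t)=\tilde W(0)+\tilde M(t)-\int_0^t\theta_n^\kappa(\tilde W(u-))\,d\bar E(u)+o_P(1),\tag{4.10}$$

where

$$\mu\tilde M(t)=\tilde G(t)+\tilde E(t)/\rho_n-\tilde B(\bar w+t)+\tilde B(\bar w).$$

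Hence $\tilde M$ converges to a Brownian motion with variance

$$\frac1{\mu^2}\Big(\frac{\mu(\rho-1)}{\rho}+\frac{\mu c_a^2}{\rho}+\mu c_s^2\Big)=\sigma^2.$$

By (4.9), $\tilde q$ is tight, and it is independent of $(\tilde G,\tilde E,\tilde B)$. Along any subsequence on which $\tilde q$ converges, the limit of $\tilde W(0)$ is a function of the limit of $\tilde q$ and of $\hat B(\bar w)$. It is therefore independent of $\hat M$. So $(\tilde W(0),\tilde M)\Rightarrow(\hat W(0),\hat M)$, with independent components.

*Step 4: Identification.* The integrand in (4.10) is bounded, so $\tilde Z$ is C-tight. By Proposition 1,

$$\tilde W(t)=\tilde Z(t)+\sup_{u\le t}\tilde Z^-(u)+o_P(1)\ \text{ in case (C)},\qquad \tilde W=\tilde Z+o_P(1)\ \text{ in case (O)}.$$

Thus $\tilde W$ is C-tight. Along any jointly convergent subsequence, the integral in (4.10) converges to the Lebesgue integral of $\theta^\kappa$ along the limit path. Every limit point therefore solves (3.5) with $\theta^\kappa$ in place of $\theta$. By uniqueness, $\tilde W$ converges to this solution, which we call $\hat W^\kappa$.

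*Step 5: Removing the truncation.* While $\hat W^\kappa$ is positive, its drift is at most $-\theta(0)$. While it is negative, its drift is at least $-\theta(0)$. Hence

$$\sup_{t\le T}|\hat W^\kappa(t)|\le|\hat W(0)|+2\sup_{t\le T}|\hat M(t)|+|\theta(0)|T.$$

When the right side is less than $\kappa$, the process $\hat W^\kappa$ solves (3.5) on $[0,T]$. This proves existence. By the portmanteau theorem, the same bound shows that the probability that the original and modified queues differ on $[0,\gamma T]$ vanishes as $n\to\infty$ and then $\kappa\to\infty$. The theorem follows. ∎

## 5. Steady-state limit of virtual waiting time

We now prove Theorem 2. The proof applies a balance equation to the total unfinished work, an approach used for mean delays by Grosof et al. (2022), among others. What we need in addition is that the work in service is constant up to an error of order $\sqrt n$.

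Attach a service time to each customer upon arrival. Let $x_1(t)\le\dots\le x_n(t)$ be the times that the servers need to clear the customers admitted by time $t$. This vector is a Markov process, and $W=x_1$. The total work is $L=\sum_jx_j$, and the number $I$ of idle servers is the number of zero coordinates.

Choose $x_0\ge1$ and $c_0>0$ such that, for large $n$, $\theta_n(x_0)\ge c_0$ and, in case (O), $\theta_n(-x_0)\le-c_0$. The generator applied to $\sum_jx_j^2$ equals

$$\lambda\bar\Theta(x_1)\big(2x_1/\mu+\mathbb Ev^2\big)-2L.$$

We have $L\ge nx_1$. Also, $\lambda\bar\Theta(x_1)/\mu\le n(1-c_0/N)$ when $x_1\ge w+\delta x_0$. So this drift is at most $C_n-2c_0L/N$, for a constant $C_n$ depending on $n$. From any bounded set, the system empties within a bounded time with probability bounded away from zero. By Foster's criterion, it is a positive recurrent regenerative process with a unique stationary law, and $\mathbb EL<\infty$ under that law.

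Consider the stationary process on the whole time axis. Let $R(t)$ be the total residual service time of the customers in service, and put $m_e=\mu\mathbb Ev^2/2$. Define

$$Y=\frac{W(0)-w}{\delta},\qquad \vartheta=\theta_n(Y),\qquad X=\frac{L(0)-nm_e-nw}{N},\qquad \Delta(t)=\frac{R(t)-nm_e}{N}.$$

Write $I=I(0)$, $\Delta=\Delta(0)$, and $\Delta_x=\Delta(w+\delta x)$. Each $\Delta_x$ has the law of $\Delta$. The following three lemmas are proved in the appendix.

**Lemma 4.** *Let $x\ge-w/\delta$. If $Y>x$, then $X\ge x+\Delta_x$. If $Y\le x$, then $X\le x+\Delta_x$. If $W(0)=0$, and in particular if $I>0$, then $X=\Delta-w/\delta$.*

**Lemma 5.** *For bounded Lipschitz $\varphi$, with $v$ independent of the state,*

$$\mathbb E[\vartheta\varphi(X)]-\delta\mathbb E[I\varphi(X)]=\mu\,\mathbb E\Big[\Big(1-\frac\vartheta N\Big)v^2\int_0^1(1-u)\,\varphi'\Big(X+\frac{uv}N\Big)du\Big].\tag{5.1}$$

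**Lemma 6.** *Put $\beta=\|\vartheta^+\|_2$ and $y=\|I\|_2/\sqrt n$. Then*

$$\|\Delta\|_2\le\frac{C(1+y)}{\sqrt\gamma},\qquad y\le C\Big(\frac{\beta}{\sqrt\gamma}\Big)^{1/3}+\frac{C\beta}{\sqrt\gamma}.$$

By Lemma 6 and the Cauchy–Schwarz inequality,

$$\delta\mathbb E[I|\Delta|]\le Cy(1+y).\tag{5.2}$$

**Proposition 2.** *For large $n$, $\mathbb E\vartheta^2+\mathbb E|Y|\le C$. Moreover, $\|\Delta\|_2\to0$ and $\delta\mathbb E[I|\Delta|]\to0$.*

*Proof.* We first bound $\mathbb E[\vartheta^-X^+]$. If $\vartheta<0$, then $Y\le x_0$. By Lemma 4 and the growth condition:

- On $\{-1<Y\le x_0\}$, we have $\vartheta^-X^+\le C(x_0+|\Delta_{x_0}|)$.
- On $\{-2^{j+1}<Y\le-2^j\}$, $j\ge0$, we have $\vartheta^-X^+\le C2^j(|\Delta_{-2^j}|-2^j)^+$.

Since $\sum_j2^j(z-2^j)^+\le2z^2$ for $z\ge0$, it follows that

$$\mathbb E[\vartheta^-X^+]\le C(1+\mathbb E\Delta^2).\tag{5.3}$$

Next, on $\{2^j<Y\le2^{j+1}\}$, either $X\ge Y/4$ or $\Delta_{2^j}<-2^{j-1}$. Therefore

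$$\mathbb E[\vartheta^+Y^+]\le C+4\mathbb E[\vartheta^+X^+]+C\sum_{j\ge0}4^j\,\mathbb P[|\Delta|>2^{j-1}]\le4\mathbb E[\vartheta^+X^+]+C(1+\mathbb E\Delta^2).\tag{5.4}$$

Apply (5.1) to $\varphi(x)=\min(x^+,a)$. Its right side is bounded, because $0\le1-\vartheta/N\le\rho_n$. Also, $X^+\le|\Delta|$ when $I>0$. Let $a\to\infty$ and use (5.2)–(5.4) and Lemma 6. This gives

$$\mathbb E[\vartheta^+Y^+]\le C(1+y^2)\le C(1+\beta^2/\gamma).$$

The growth condition gives $\beta^2\le C+C\mathbb E[\vartheta^+Y^+]$, and $\beta\le N$ is finite. Since $\gamma\to\infty$, we conclude that $\beta\le C$ for large $n$. Then $y\to0$ by Lemma 6, and the two convergence statements follow. In addition, $\mathbb EY^+\le x_0+\mathbb E[\vartheta^+Y^+]/c_0\le C$.

In case (C), $Y\ge0$ and $\vartheta^-\le C$, so the proof is complete. In case (O), the mirror images of (5.3) and (5.4) hold, by the same argument with the two implications of Lemma 4 interchanged:

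$$\mathbb E[\vartheta^+X^-]\le C,\qquad \mathbb E[\vartheta^-Y^-]\le4\mathbb E[\vartheta^-X^-]+C.$$

Apply (5.1) to $\varphi(x)=-\min(x^-,a)$. Now $\mathbb E[I\varphi(X)]\le0$, so $\mathbb E[\vartheta^-X^-]\le C$. This bounds $\mathbb E[\vartheta^-Y^-]$, and hence both $\mathbb E(\vartheta^-)^2$ and $\mathbb EY^-$. ∎

*Proof of Theorem 2.* By Proposition 2, $Y$ is tight. Apply Lemma 4 at the points of a fine finite grid. Since $\|\Delta\|_2\to0$, this shows that $X-Y\Rightarrow0$. Let $\pi$ be a subsequential limit law of $Y$.

Take a smooth, compactly supported $\varphi$, with $\varphi(0)=0$ in case (C). On $\{I>0\}$ we have $X=\Delta-w/\delta$. So in both cases $|\varphi(X)|\le C|\Delta|$ on this event for large $n$, and the idleness term in (5.1) tends to zero. The variables $\vartheta$ are uniformly integrable, and $\theta_n\to\theta$ locally uniformly. Passing to the limit in (5.1), and noting that $\mu\mathbb Ev^2=\sigma^2$, we obtain

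$$\int\Big(\frac{\sigma^2}{2}\varphi'-\theta\varphi\Big)d\pi=0.\tag{5.5}$$

On the interior of $\mathbb S$, this is the equation $\sigma^2\pi'/2=-\theta\pi$ in the sense of distributions. Its solutions are the multiples of (3.6).

In case (C), take $\varphi(0)=0$ and $\varphi'(0)=1$. Integration by parts shows that the density contributes zero to (5.5), so $\pi$ has no atom at zero. Thus all subsequential limits equal the stated law. ∎

## 6. Conclusion and future work

We have shown that a many-server queue with patient customers has a one-dimensional diffusion limit from critical load to overload, for every service time distribution with finite variance. Idle servers appear in the limit only as reflection at zero, and the patience time distribution appears only in the drift.

The steady-state theorem is narrower than the process limit. It assumes Poisson arrivals and a spread-out service time distribution with a finite third moment, so it does not cover deterministic service times. Removing these assumptions, and bounding the error of (2.2) for finite systems, are left for future work.

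## Appendix

### A.1 Proof of the FCLT

*Proof of Theorem 3.* Let $\mathcal N$ be one stationary renewal process. Let $r(t)$ be the time from $t$ to its next renewal, and let $\xi_i$ be the interval that begins at its $i$th renewal. The process $r$ is stationary, and its mean is finite because $\mathbb Ev^2<\infty$. As in He (2015), we start from the identity

$$\mathcal N(t)-\mu t=\sum_{i\le\mathcal N(t)}(1-\mu\xi_i)+\mu\big(r(t)-r(0)\big).\tag{A.1}$$

Put $\Phi(x)=\sup_{t\le x}|r(t)-r(0)|$. Treating $t<r(0)$ and $t\ge r(0)$ separately gives

$$\Phi(x)\le\max\Big(\min(r(0),x),\ \max_{i\le\mathcal N(x)}\xi_i\Big).$$

The event $\{i\le\mathcal N(x)\}$ is independent of $\xi_i$, and $\mathbb E\mathcal N(x)=\mu x$. Hence, for every $z\ge0$,

$$\mathbb E\Phi(x)^2\le\mathbb E\min(r(0),x)^2+z^2+\mu x\,\mathbb E[v^2;v>z].$$

Taking $z=0$ gives $\mathbb E\Phi(x)^2\le Cx$ for all $x>0$. Dividing by $x$, and letting $x\to\infty$ and then $z\to\infty$, gives $\mathbb E\Phi(x)^2=o(x)$.

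We use the bracketing maximal inequality (van der Vaart and Wellner 1996, Theorem 2.14.2). For a class of centered functions $f$ with an envelope of $L^2$ norm $e$ and with $L^2$ bracketing numbers $N_{[\,]}(\varepsilon)$, iid observations $\omega_j$ satisfy

$$\mathbb E\sup_f\Big|n^{-1/2}\sum_{j\le n}f(\omega_j)\Big|\le C\int_0^e\sqrt{1+\log N_{[\,]}(\varepsilon)}\,d\varepsilon.$$

Apply this to $f_t=(r(\gamma t)-r(0))/\sqrt\gamma$ for $t\le T$. On an interval of $t$-values of length $u$, the function $f_t$ stays within $\gamma^{-1/2}$ times a copy of $\Phi(\gamma u)$ of its value at the left endpoint. So $N_{[\,]}(\varepsilon)\le1+CT/\varepsilon^2$, uniformly in $\gamma$. The envelope has norm $\|\Phi(\gamma T)\|_2/\sqrt\gamma\to0$. Thus the residual terms in (A.1), summed over the $n$ processes and divided by $N$, are $o_P(1)$.

List all the renewal intervals in the order in which they begin, as in Section 4.1. They form an iid sequence $v_k$, and

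$$\tilde B(t)=\frac1N\sum_{k\le B(\gamma t)}(1-\mu v_k)+o_P(1).$$

The first term on the right has second moment $\mu c_s^2t$. So $B(\gamma t)/N^2\Rightarrow\mu t$ for each $t$, and by monotonicity this holds uniformly on compact intervals. Donsker's theorem and a random time change complete the proof. ∎

### A.2 Proofs of lemmas for Theorem 1

The following estimate takes the place of a rate of convergence in the renewal theorem. It holds for lattice and nonlattice $F$ alike.

**Lemma 7.** *The function $g$ in (4.2) satisfies $\operatorname{Var}g(z-v)\le Cz^{-1/3}$ for all $z>0$.*

*Proof.* Since $g$ is bounded, we may assume $z\ge1$. By (4.1),

$$g(x)-\mathbb E_vg(x-v)=\bar F_e(x)1_{\{x\ge0\}}.$$

Iterating this identity gives, for $k\ge1$,

$$g(z-S_1)=\mathbb E[g(z-S_k)\mid S_1]+\epsilon,\qquad \epsilon=\sum_{i=1}^{k-1}\mathbb E\big[\bar F_e(z-S_i)1_{\{S_i\le z\}}\,\big|\,S_1\big].$$

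Here $0\le\epsilon\le g^*$. By Markov's inequality,

$$\mathbb E\epsilon^2\le g^*\mathbb E\epsilon\le g^*k\big(\bar F_e(z/2)+\mathbb P[S_k>z/2]\big)\le Ck^2/z.$$

For the other term we use the Hájek projection. The conditional expectations of $g(z-S_k)-\mathbb Eg(z-S_k)$, given each of the $k$ steps in turn, are orthogonal and have the same variance. By Bessel's inequality, this variance is at most $(g^*)^2/k$. Taking $k=\lceil z^{1/3}\rceil$ proves the lemma. ∎

*Proof of Lemma 3.* Put $D_k(y)=u_k(y-v_k)-\mathbb E_vu_k(y-v)$. For fixed $y$, these are martingale differences with respect to $\mathcal G_k$. By (4.2), $0\le u_k\le\mu h+g^*$, and so $|D_k(y)|\le\mu h+g^*$. We claim that on $\Omega$,

$$V(y):=\sum_k\operatorname{Var}_vu_k(y-v)\le CN^{9/5}\quad\text{for all }y\le\gamma T.\tag{A.2}$$

*Suppose first that $\delta\le N^{-1/5}$.* Then $u_k\le C$, and

$$\begin{aligned}V(y)&\le C\,\mathbb E_v\sum_k\big(U(y-v-b_k)-U(y-v-b_k-h)\big)\\&=C\,\mathbb E_v\int_{[0,\gamma T]}\#\{k:y-v-x-h<b_k\le y-v-x\}\,U(dx).\end{aligned}$$

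On $\Omega$, this is at most $CN\,U(\gamma T)\le CN\gamma=CN^2\delta\le CN^{9/5}$.

*Suppose next that $\delta>N^{-1/5}$.* Put $z_k=y-b_k$ and $e_k=s'_k-b_k\in[0,h]$. By (4.2),

$$u_k(y-v)=\mu\min\big(e_k,(z_k-v)^+\big)+g(z_k-v)-g(z_k-e_k-v).$$

The first term is $\mu$-Lipschitz in $v$, and the others are bounded. So $\operatorname{Var}_vu_k(y-v)\le C$ for every $k$.

Group the indices with $z_k\ge0$ according to the integer $i$ for which $ih\le z_k<(i+1)h$. There are at most $CN$ groups, and on $\Omega$ each has at most $cN$ members. Consider a group with $i\ge2$. The first term equals $\mu e_k$ unless $v>(i-1)h$, so its variance is at most

$$\mu^2h^2\,\mathbb P[v>(i-1)h]\le C(i-1)^{-2}.$$

By Lemma 7, each of the other two terms has variance at most $C((i-1)h)^{-1/3}$. Summing over the groups gives

$$V(y)\le CN\big(1+h^{-1/3}N^{2/3}\big)\le CN^{26/15}.$$

This proves (A.2).

Now consider the martingale differences $D_k(t)-\int D_k\,d\pi$, whose sum is $\Xi(t)-\int\Xi\,d\pi$. They are bounded by

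$$m:=\max\big(2(\mu h+g^*),\,N^{9/10}\big).$$

By Jensen's inequality and (A.2), their conditional variances sum to at most $V_0=CN^{9/5}$ on $\Omega$.

Freedman's inequality (Freedman 1975) concerns a martingale that starts at zero and has differences bounded by $m$. It implies that the probability of reaching a level $x$, while the sum of the conditional variances is at most $V_0$, does not exceed $(\mathrm eV_0/(xm))^{x/m}$. With $x=\varepsilon N$, the probability in the lemma is therefore at most

$$2\big(CN^{-1/10}\big)^{\varepsilon N/m}.$$

Since $h=\kappa N/n$ and $n\to\infty$, we have $N/m\to\infty$. The bound is thus less than $N^{-3}$ for large $n$, uniformly in $t$ and $\pi$. ∎

### A.3 Proofs of lemmas for Theorem 2

*Proof of Lemma 4.* Put $u=w+\delta x\ge0$. Let $L_0(u)$ be the work that remains at time $u$ from the customers admitted by time zero.

If $W(0)>u$, all servers work on these customers throughout $[0,u]$. Hence $L(0)-nu=L_0(u)\ge R(u)$.

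If $W(0)\le u$, all these customers have started service by time $u$. Hence $L(0)-nu\le L_0(u)\le R(u)$.

If $W(0)=0$, no admitted customer is waiting, and $L(0)=R(0)$. Centering and scaling gives the three statements. ∎

*Proof of Lemma 5.* The work $L$ decreases at rate $n-I$, and it jumps by an independent service time at rate $\lambda\bar\Theta(W)$. Let $f'=\varphi$. Since $f(X)$ is integrable, stationarity gives

$$\lambda\,\mathbb E\big[\bar\Theta(W(0))\big(f(X+v/N)-f(X)\big)\big]=\frac1N\,\mathbb E[(n-I)\varphi(X)].$$

Multiply by $\gamma$ and substitute $\lambda\gamma\bar\Theta(W(0))=\mu N^2(1-\vartheta/N)$. Taylor's formula with integral remainder yields (5.1). ∎

*Proof of Lemma 6.* Let $a_i$, $\chi_i$, and $v_i$ be the arrival time, admission indicator, and service time of customer $i$. If admitted, this customer starts service at $s_i=a_i+W(a_i-)$.

*The bound on $\Delta$.* For a spread-out $F$ with a finite third moment, the signed measure

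$$\nu(du)=\mu^{-1}U(du)-du\quad\text{on }[0,\infty)$$

has finite total variation $\|\nu\|$ (Stone 1966; see also Lindvall 1992, Chapter III). By (4.1), for $x\ge0$,

$$\int_{[0,x]}\bar F(x-u)\,\nu(du)=\frac1\mu-\int_0^x\bar F(u)\,du=\mathbb E(v-x)^+.\tag{A.3}$$

Integrating over $x$ shows that $\nu$ has total mass $m_e$. Define

$$\psi(x,v)=1_{\{x\ge0\}}\Big((v-x)^+-\nu\big((x-v,x]\big)\Big).$$

By (A.3), $\mathbb E\psi(x,v)=0$ for every $x$. Furthermore, $\int\mathbb E|\psi(x,v)|\,dx<\infty$ and

$$\int\mathbb E\psi(x,v)^2\,dx\le\tfrac23\mathbb Ev^3+2\|\nu\|^2/\mu.$$

The number of busy servers at time $-u$ is $\sum_i\chi_i1_{\{s_i\le-u<s_i+v_i\}}$. Therefore

$$R(0)-nm_e+\int I(-u)\,\nu(du)=\sum_{a_i\le0}\chi_i\,\psi(-s_i,v_i).$$

The right side is the integral of a predictable function against the marked Poisson arrival process, and its compensator is zero. By stationarity, its second moment is

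$$\lambda\int_0^\infty\mathbb E\big[\bar\Theta(W(0))\,\psi(u-W(0),v)^2\big]du\le\lambda\int\mathbb E\psi(x,v)^2\,dx\le Cn.$$

Hence $N\|\Delta\|_2\le C\sqrt n+\|\nu\|\,\|I\|_2$, which is the first bound.

*The bound on $y$.* Put $P=\sum_{a_i\le0}\chi_i1_{\{v_i>-a_i\}}$. If $I>0$, every admitted customer has started service, so all the customers counted by $P$ are in service at time zero. Thus $I\le n-P$ on $\{I>0\}$.

Write $\vartheta(t)=\theta_n((W(t)-w)/\delta)$. The compensator of $P$ is

$$\lambda\int_0^\infty\bar\Theta(W(-u))\bar F(u)\,du=n-\frac1\delta\int_0^\infty\vartheta(-u)\,F_e(du).$$

Let $\xi$ be $P$ minus this compensator. It is the terminal value of a martingale with quadratic variation $P$, and $P$ is at most a Poisson variable with mean $\lambda/\mu$. By the Burkholder–Davis–Gundy inequality, $\|\xi\|_4\le C\sqrt n$. On $\{I>0\}$,

$$I\le|\xi|+\frac1\delta\int_0^\infty\vartheta^+(-u)\,F_e(du).$$

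Multiply by $I$ and take expectations. Hölder's inequality and $\|I\|_{4/3}\le\|I\|_1^{1/2}\|I\|_2^{1/2}$ give

$$\|I\|_2^2\le C\sqrt n\,\|I\|_1^{1/2}\|I\|_2^{1/2}+\|I\|_2\,\beta/\delta.$$

Lemma 5 with $\varphi\equiv1$ gives $\|I\|_1=\mathbb E\vartheta/\delta\le\beta/\delta$. With $\varepsilon=\beta/\sqrt\gamma$, we have $\beta/\delta=\sqrt n\,\varepsilon$. Hence

$$y^2\le C(\varepsilon y)^{1/2}+\varepsilon y,$$

and so $y\le C(\varepsilon^{1/3}+\varepsilon)$. ∎
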